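\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.5in}]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\el}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\ad}{ad}

\title{Equivariant connections, rotations\\ and Manton's vortex equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contatto and Dunajski obtained Manton's vortex equations by imposing a three-dimensional isometry group on the anti-self-dual Yang--Mills equations with gauge group $SU(2)$, $SU(1,1)$ or $E(2)$. We give a short, self-contained proof of their theorem. The gauge parameters which compensate the rotations about the points of an orbit form a single adjoint-valued field, and the normal form of the connection is read off in the gauge where this field is constant. No lift of the symmetry to the bundle is assumed, and no coordinates on the symmetry group are used. The original statement omits a family of connections without a Higgs field, and the proof shows that there are no other exceptions.
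\end{abstract}

\section{Introduction}

An Abelian vortex on a Riemann surface $\Sigma$ with K\"ahler form $\omega_\Sigma$ is a $U(1)$ connection $a$, with curvature $f=da$, coupled to a Higgs field $\phi$. Write $d_a\phi=d\phi-ia\phi$, and let $\ov\p_a\phi$ be its $(0,1)$ part. The Bogomolny equations, in the generality proposed by Manton \cite{Manton}, are
\begin{equation}\label{bog}
\ov\p_a\phi=0,\qquad f+(C_0-C|\phi|^2)\,\omega_\Sigma=0,
\end{equation}
with real constants $C$ and $C_0$. His five equations are the following values of $(C,C_0)$:
\begin{itemize}
\item $(-1,-1)$, the Taubes vortex;
\item $(1,1)$, the Popov vortex;
\item $(0,-1)$, the Bradlow vortex;
\item $(1,-1)$, the Ambj{\o}rn--Olesen vortex;
\item $(1,0)$, the Jackiw--Pi vortex.
\end{itemize}
Witten \cite{Witten} derived the first of these from the anti-self-dual Yang--Mills (ASDYM) equations, and Popov \cite{Popov} the second. Contatto and Dunajski \cite{CD} treated all of them. Their result is the main theorem of the thesis \cite[Theorem 2.1]{Thesis}. It gives a normal form for equivariant connections on $\Sigma\times N$, where $N$ has constant curvature $-C_0$, and identifies the ASDYM equations for this normal form with (\ref{bog}).

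The purpose of this paper is to prove that theorem (Theorem \ref{main} below) by a more direct route. The difficulty lies in the normal form. In \cite{CD,Thesis} it is found by the method of Forg\'acs and Manton \cite{FM}: the connection is extended to the symmetry group, constraint equations are solved there, and the result is brought back to $N$ using Euler angles and several explicit gauge transformations. The other standard approach is Wang's classification of invariant connections \cite{Wang,HSV}, which presupposes an action of the symmetry group on the bundle (see also \cite{MW}). Such an action is also part of the data in the holomorphic treatment of Garc\'{\i}a-Prada \cite{GP}, recently extended by Ono \cite{Ono1,Ono2} to the other equations with $C\neq0$.

Our argument stays on $\Sigma\times N$ and uses none of these results. Each point of $N$ is the centre of a rotation, and we evaluate the compensating gauge parameter of this rotation at its own centre. This defines an adjoint-valued field $\Lambda$. In a gauge where $\Lambda$ is constant, every unwanted term of the connection has the wrong weight under rotations, and so vanishes. The same lines cover all signs of $C$ and $C_0$.

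The ingredients are classical. The covariant form (\ref{moment}) of equivariance appears in Jackiw and Manton \cite{JM} (see also \cite{Bazdar}), and identity (\ref{cocycle}) measures the failure of the consistency condition of \cite{FM}. Matching weights at a fixed point is the principle behind \cite{Wang,FM}. Over one point of $N$, the field $\Lambda$ is, up to sign, the field $\Phi_3$ of \cite{CD}, and making it constant is the familiar passage to an Abelian gauge \cite{AFG}. The simplification comes from using $\Lambda$ at all points of $N$ at once, in place of the extension to the group.

One correction to the statement is necessary. As printed in \cite{CD,Thesis}, the theorem claims the normal form for every equivariant connection. This is false for every pair $(C,C_0)$, even among solutions of the ASDYM equations (Section \ref{sec_rem}). The proof in \cite{Thesis} loses the counterexamples when it infers $(\Phi_3^3)^2=1$, which requires that $\Phi_1$ and $\Phi_2$ do not both vanish. Exceptions of this kind are well known for compact groups, see e.g.\ \cite{BS}. We keep the original hypothesis, determine the exceptions, and prove the original conclusion for all other connections.

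\section{Equivariant connections and the reduction theorem}

We first fix the notation, which agrees with \cite{Thesis} where the two overlap. All fields are smooth.

\subsection{The gauge group}

For $C\in\R$, let $G_C$ be the group of matrices
$\left(\begin{smallmatrix}k_1&k_2\\ C\ov{k_2}&\ov{k_1}\end{smallmatrix}\right)$
of determinant one. The values $C=-1,1,0$ give $SU(2)$, $SU(1,1)$ and (a double cover of) $E(2)$. We write the elements of its Lie algebra $\mathfrak g_C$ as
\[
\el{\alpha}{\psi}\equiv\begin{pmatrix}\frac i2\alpha&\psi\\ C\ov\psi&-\frac i2\alpha\end{pmatrix},\qquad \alpha\in\R,\quad\psi\in\C,
\]
and call $\alpha$ and $\psi$ the diagonal and off-diagonal components. The same notation is used for $\mathfrak g_C$-valued tensors. The bracket is
\begin{equation}\label{bracket}
\big[\el{\alpha}{\psi},\el{\alpha'}{\psi'}\big]=\el{4C\operatorname{Im}(\psi\ov{\psi'})}{i(\alpha\psi'-\alpha'\psi)}.
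\end{equation}
Set $J_3=\el10$. Its stabiliser in $G_C$ is the diagonal subgroup $U(1)$.

\subsection{The product manifold}

Let $\Sigma$ be connected, with metric $g_\Sigma=\Omega\,dw\,d\ov w$ and $\omega_\Sigma=\frac i2\Omega\,dw\wedge d\ov w$. Let $N=\{z\in\C:C_0|z|^2<1\}$, and define
\[
\sigma=\frac{d\ov z}{1-C_0|z|^2},\qquad
\beta=\frac{z\,d\ov z-\ov z\,dz}{2(1-C_0|z|^2)},\qquad \lambda=2i\beta .
\]
With the metric $g_N=4\sigma\ov\sigma$, the surface $N$ is a hyperbolic disc, a plane or the standard chart of a sphere. Its area form is $\omega_N=2i\,\ov\sigma\wedge\sigma$. The one-form $\lambda$ is real, and
\begin{equation}\label{structure}
d\lambda=\omega_N,\qquad d\sigma=iC_0\,\lambda\wedge\sigma .
\end{equation}
The second equation says that the Levi-Civita connection is $\nabla\sigma=iC_0\,\lambda\otimes\sigma$.

We give $M=\Sigma\times N$ the product metric and the orientation $\omega_\Sigma\wedge\omega_N$. Both are unchanged if the complex structure is reversed by $(w,z)\mapsto(\ov w,\ov z)$. The group $G_{C_0}$ acts on the second factor by M\"obius transformations, and its generators are the Killing fields of $g_N$. The letters $X,Y$ always denote these vector fields.

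\subsection{Equivariance}

Let $A$ be a $G_C$-connection on $M$. By a gauge we mean a trivialisation over $U\times N$, where $U\subset\Sigma$ is a disc. Our conventions are $F=dA-A\wedge A$ and $D=\nabla-\ad A$. We define $H$ by requiring that $F$ restricts to $H\omega_N$ along $N$, and call $F(u,v)$, for $u\in T\Sigma$ and $v\in TN$, the mixed curvature.

As in \cite{Thesis}, $A$ is \emph{equivariant} if for every $X$ there is a $\mathfrak g_C$-valued function $W_X$ with
\begin{equation}\label{equiv}
\Lie_XA=DW_X .
\end{equation}
By Cartan's formula this is the same as
\begin{equation}\label{moment}
\iota_XF=D\mu_X,\qquad \mu_X\equiv W_X-A(X).
\end{equation}
Equation (\ref{moment}) makes sense on any bundle, with $\mu_X$ a section of the adjoint bundle over $M$. By choosing $\mu_X$ on a basis, we make it linear in $X$. Nothing is assumed about brackets.

We call $A$ \emph{decoupled} if over each disc there is a gauge in which
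\begin{equation}\label{decoupled}
A=A_\Sigma+\lambda H,
\end{equation}
where $A_\Sigma$ is a connection on $\Sigma$, and $H$ is a function on $\Sigma$ parallel for $A_\Sigma$. Its curvature is then $F_\Sigma+H\omega_N$. If $H=0$ it is pulled back from $\Sigma$, and otherwise it is Abelian.

\begin{theo}\label{main}
Let $C,C_0\in\R$, and let $A$ be a $G_{C_0}$-equivariant $G_C$-connection on $M$.
\begin{enumerate}
\item Either $A$ is decoupled or, after possibly reversing the complex structure of $M$, there is a gauge over each disc of $\Sigma$ in which
\begin{equation}\label{normal}
A=\el{a+C_0\lambda}{-i\phi\,\sigma}=
\begin{pmatrix}
-C_0\beta+\frac i2a&-\dfrac{i\phi\,d\ov z}{1-C_0|z|^2}\\[2mm]
\dfrac{iC\ov\phi\,dz}{1-C_0|z|^2}&C_0\beta-\frac i2a
\end{pmatrix},
\end{equation}
with $a$ a $U(1)$ connection and $\phi$ a Higgs field on $\Sigma$.
\item The connection (\ref{normal}) is anti-self-dual if and only if (\ref{bog}) holds. Away from the zeros of $\phi$, and with $|\phi|^2=e^h$, this is equivalent to
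\begin{equation}\label{scalar}
\Delta_0h-2\Omega\,(C_0-Ce^h)=0,\qquad\Delta_0=4\p_w\p_{\ov w}.
\end{equation}
\end{enumerate}
\end{theo}

The two parts are proved separately.

\begin{prop}\label{prop1}
An equivariant connection which is not decoupled can be put in the form (\ref{normal}), for one of the two complex structures.
\end{prop}

\begin{prop}\label{prop2}
For (\ref{normal}), the ASDYM equations reduce to (\ref{bog}), and to (\ref{scalar}) where $\phi\neq0$.
\end{prop}

\subsection{Rotations}

For $p\in N$, let $R_p$ be the generator of rotations about $p$, normalised by $\Lie_{R_p}\sigma=i\sigma$ at $p$. Define a section of the adjoint bundle by
\[
\Lambda(w,p)\equiv\mu_{R_p}(w,p)=W_{R_p}(w,p).
\]
Set $\delta_X\equiv\Lie_X-\ad W_X$, and call a $\mathfrak g_C$-valued tensor $T$ \emph{invariant} if $\delta_XT=0$ for all $X$. On functions, $\delta_X=D_X-\ad\mu_X$. The \emph{spin} of a product of $dw,d\ov w,\sigma,\ov\sigma$ is the number of factors $\sigma$ minus the number of factors $\ov\sigma$. Finally, let $j$ be the quarter turn of $TN$ with $\sigma(jv)=i\sigma(v)$.

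\begin{lemma}\label{rot}
The operator $\delta_X$ commutes with $D$, and $F$ is invariant. Moreover:
\begin{enumerate}
\item[(a)] An invariant function commutes with $\Lambda$. An invariant one-form $\tau$ satisfies $[\Lambda,\tau(v)]=\tau(jv)$ for $v\in TN$.
\item[(b)] In a gauge where $\Lambda=J_3$, the diagonal component of an invariant tensor contains only terms of spin $0$, and the off-diagonal component only terms of spin $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X$ preserves $\nabla$, we have $\delta_XDT-D\delta_XT=[DW_X-\Lie_XA,T]=0$. Varying the curvature and using the Ricci identity gives $\Lie_XF=[W_X,F]$. If $T$ is invariant, then $[\Lambda,T]=\Lie_{R_p}T$ on $\Sigma\times\{p\}$. There $R_p$ vanishes, so $\Lie_{R_p}$ just multiplies a term of spin $s$ by $is$. This gives (a), and also (b), because $[J_3,\el\alpha\psi]=\el0{i\psi}$.
\end{proof}

\begin{lemma}\label{dec}
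A connection is decoupled if and only if its mixed curvature vanishes and $H$ is parallel along $N$.
\end{lemma}

\begin{proof}
The conditions clearly hold for (\ref{decoupled}). Conversely, put $z=re^{i\theta}$ and extend a gauge from $U\times\{0\}$ by parallel transport along the rays, so that $A(\p_r)=0$. The conditions give $\p_rH=0$ and $\p_rA_\Sigma=0$, where $A_\Sigma$ is the part of $A$ along $\Sigma$. Since $\lambda(\p_r)=0$, we also have
\[
\p_rA(\p_\theta)=H\omega_N(\p_r,\p_\theta)=\p_r\big(H\lambda(\p_\theta)\big).
\]
Both $A(\p_\theta)$ and $\lambda(\p_\theta)$ vanish at $r=0$, so $A=A_\Sigma+\lambda H$. The mixed curvature of this connection is $DH\wedge\lambda$, so $DH=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
\emph{Step 1: $\Lambda=J_3$ at one point.}
The function $H$ and the one-forms $DH$ and $\iota_uF$, for $u$ a vector field on $\Sigma$, are invariant. By Lemma \ref{dec}, one of these one-forms takes a value $\eta\neq0$ on a vector tangent to $N$ at some point $o=(w_0,p_0)$. Put $\xi=\Lambda(o)$. Lemma \ref{rot}(a) gives
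\[
[\xi,[\xi,\eta]]=-\eta .
\]
A traceless $2\times2$ matrix satisfies $\xi^2=-\det\xi$, and hence $(\ad\xi)^3=-4(\det\xi)\ad\xi$. Therefore $\det\xi=\frac14$.

Reversing the complex structure changes the sign of $R_p$ and of $\Lambda$, so we may assume that the diagonal component $\alpha_0$ of $\xi$ is non-negative. The matrix $k=1-4\xi J_3$ satisfies $\xi k=\xi+J_3=kJ_3$ and $\det k=2(1+\alpha_0)>0$, and $k/\sqrt{\det k}$ lies in $G_C$. After a constant gauge transformation, $\Lambda(o)=J_3$ and $\eta$ is off-diagonal.

\smallskip
\emph{Step 2: $\Lambda$ can be made invariant.}
Consider
\begin{equation}\label{cocycle}
c(X,Y)\equiv\delta_X\mu_Y-\mu_{[X,Y]}=-H\omega_N(X,Y)-[\mu_X,\mu_Y]-\mu_{[X,Y]},
\end{equation}
where the second equality follows from (\ref{moment}). This section is parallel, because $D\delta_X\mu_Y=\delta_X\iota_YF=\iota_{[X,Y]}F=D\mu_{[X,Y]}$. So $c=0$ if the adjoint bundle has no non-zero parallel section.

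Suppose that it has one, $S$. Any parallel section commutes with $F$, hence with $H$ and $DH$, and hence with $\eta$ at $o$. By (\ref{bracket}) its value at $o$ is off-diagonal. The parallel sections $S$ and $\delta_{R_{p_0}}S$ take the values $S(o)$ and $-[J_3,S(o)]$ at $o$, and these span the off-diagonal matrices. We may therefore subtract a parallel section from each $\mu_X$, linearly in $X$, to make $\mu_X(o)$ diagonal. This changes neither (\ref{moment}) nor $\Lambda(o)$. As $H(o)$ is diagonal by Lemma \ref{rot}(a), formula (\ref{cocycle}) shows that $c(X,Y)$ is now diagonal at $o$. Being parallel, it is also off-diagonal there, so again $c=0$.

The flow of $X$ carries the rotation about a point to the rotation about its image. Thus the derivative of $R_p$, as $p$ moves along $X$, is $-[X,R_p]$. By the chain rule, at $(w,p)$,
\[
\delta_X\Lambda=\delta_X\mu_{R_p}-\mu_{[X,R_p]}=c(X,R_p)=0 .
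\]

\smallskip
\emph{Step 3: the gauge $\Lambda=J_3$.}
The form $D\mu_{R_p}=\iota_{R_p}F$ vanishes on $\Sigma\times\{p\}$, so $\Lambda$ is parallel along $\Sigma$. It is also invariant, and the fields $X$ span $TN$. Hence along any curve $\Lambda$ obeys an equation $\dot\Lambda=[\zeta(t),\Lambda]$ with $\zeta(t)\in\mathfrak g_C$, and it is everywhere conjugate to $J_3$. The frames in which $\Lambda=J_3$ form a circle bundle, which has a section over the contractible set $U\times N$. In this gauge $0=\delta_X\Lambda=-[W_X,J_3]$, so every $W_X$ is diagonal. For $A=\el\alpha\psi$, equation (\ref{equiv}) then splits into
\[
\Lie_X(\alpha J_3)=dW_X,\qquad \delta_X\el0\psi=0 .
\]
Thus $\hat A=\alpha J_3$ is an equivariant connection with the same $W_X$ and $\Lambda$, and $\el0\psi$ is an invariant one-form for it. We apply Lemma \ref{rot}(b) to $\hat A$ three times.

First, the curvature $\hat F$ and the one-form $\hat D\hat H$ are diagonal, so they have no terms of spin $\pm1$. By Lemma \ref{dec}, $\hat A$ is decoupled. The change of gauge in that lemma is parallel transport by $\hat A$, so it is diagonal and preserves $\Lambda=J_3$. After it,
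\[
\alpha=a+b\lambda,
\]
with $a$ a one-form on $\Sigma$ and $b$ a constant. The constant is the coefficient of $\omega_N$ in $d\alpha$, so it is the same for all discs.

Secondly, $\psi$ has spin $1$, so $\psi=\chi\sigma$ for a complex function $\chi$. This function is non-zero somewhere on $M$, as otherwise $A=\hat A$ would be decoupled.

Thirdly, the off-diagonal component of the invariant tensor $\hat D\el0\psi$ is
\[
\big(d\chi-i(\alpha-C_0\lambda)\chi\big)\otimes\sigma,
\]
and it contains neither $\sigma\otimes\sigma$ nor $\ov\sigma\otimes\sigma$. So $d_N\chi=i(b-C_0)\chi\lambda$, where $d_N$ is the exterior derivative along $N$. Applying $d_N$ again gives $(b-C_0)\chi\,\omega_N=0$. Therefore $b=C_0$ and $d_N\chi=0$, which is (\ref{normal}) with $\phi=i\chi$.

Two of these gauges differ by a diagonal transformation $(\alpha,\psi)\mapsto(\alpha+d\gamma,e^{i\gamma}\psi)$ with $d_N\gamma=0$. Hence $a$ and $\phi$ patch to a connection and a section of a Hermitian line bundle over $\Sigma$.
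\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
The curvature of $\el\alpha\psi$ is $\el{d\alpha+2iC\psi\wedge\ov\psi}{d\psi-i\alpha\wedge\psi}$. For (\ref{normal}), the structure equations (\ref{structure}) give
\begin{equation}\label{curv}
F=\el{f+(C_0-C|\phi|^2)\,\omega_N}{-i\,d_a\phi\wedge\sigma}.
\end{equation}
A two-form is anti-self-dual if and only if its wedge products with $\omega_\Sigma+\omega_N$, $dw\wedge dz$ and $d\ov w\wedge d\ov z$ vanish. Only the first product constrains the diagonal component, and it gives $f+(C_0-C|\phi|^2)\omega_\Sigma=0$. Only the second constrains the off-diagonal component, and it gives $\ov\p_a\phi=0$.

Where $\phi\neq0$, the equation $\ov\p_a\phi=0$ is equivalent to $a=i\p\ln\ov\phi-i\ov\p\ln\phi$. Then
\[
f=-i\p\ov\p h=-\frac{\Delta_0h}{2\Omega}\,\omega_\Sigma,
\]
and the remaining equation is (\ref{scalar}). Conversely, a solution $h$ of (\ref{scalar}) gives a solution of (\ref{bog}) with $\phi=e^{h/2}$ and this $a$.
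\end{proof}

\subsection{Remarks on the decoupled case}\label{sec_rem}

\begin{itemize}
\item Both families in Theorem \ref{main} are equivariant. For (\ref{decoupled}), the form $\Lie_X\lambda$ is closed on $N$, so it equals $d\nu_X$ for some function $\nu_X$, and $W_X=\nu_XH$. For (\ref{normal}), write $\Lie_X\sigma=i\rho_X\sigma$ with $\rho_X$ real. Since $X$ preserves $\nabla$, we have $C_0\Lie_X\lambda=d\rho_X$, and $W_X=\rho_XJ_3$.

\item The two families overlap only in trivial cases: (\ref{normal}) is decoupled if and only if $\phi\equiv0$ or $F\equiv0$. Indeed, if it is decoupled, then $d_a\phi=0$ by (\ref{curv}), so $|\phi|$ is constant and $f\phi=0$. Moreover $DH=(C_0-C|\phi|^2)\el0{\phi\sigma}$ vanishes. If $\phi\not\equiv0$, it follows that $F=0$. The converse is immediate from Lemma \ref{dec}. Together with Theorem \ref{main}, this decides the assertion of \cite{CD,Thesis} for every equivariant connection.

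\item The decoupled alternative cannot be dropped. On a disc $\Sigma$, take
\[
A=(a+b\lambda)J_3,\qquad da=-b\,\omega_\Sigma,\qquad b\notin\{0,C_0,-C_0\}.
\]
This connection is equivariant, and its curvature $b(\omega_N-\omega_\Sigma)J_3$ is anti-self-dual and non-zero. If it had the form (\ref{normal}) for either complex structure, the previous remark would force $\phi\equiv0$. Then $4\det H=C_0^2$ by (\ref{curv}), whereas $4\det H=b^2$.

\item A decoupled connection is anti-self-dual if and only if $F=H(\omega_N-\omega_\Sigma)$. Hence every equivariant solution of the ASDYM equations whose curvature is not covariantly constant comes from a solution of (\ref{bog}).
\end{itemize}

\section{Concluding remarks}

The proof used two facts about $N$: that it admits a rotation about each of its points, and the structure equations (\ref{structure}). The first produces the field $\Lambda$, which selects the $U(1)$ subgroup of the vortex theory. The second gives the curvature (\ref{curv}) in one line, as in the Cartan-geometric description of vortices by Ross \cite{Ross}.

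The proof of Proposition \ref{prop1} makes no use of the dimension, metric or complex structure of $\Sigma$. It therefore also gives the normal form with $\Sigma$ replaced by $\R\times\Sigma$, which is the setting of the time-dependent reduction used in \cite{CD,Thesis} to define the kinetic energy of vortices.

\begin{thebibliography}{99}

\bibitem{AFG} J.~Arafune, P.G.O.~Freund and C.J.~Goebel. Topology of Higgs fields. \emph{J. Math. Phys.}, 16:433--437, 1975.

\bibitem{Bazdar} A.~Bazdar. Infinitesimal isometries of connection metric and generalized moment map equation. arXiv:1802.05345, 2018.

\bibitem{BS} O.~Brodbeck and N.~Straumann. Selfgravitating Yang--Mills solitons and their Chern--Simons numbers. arXiv:gr-qc/9308028, 1993.

\bibitem{Thesis} F.~Contatto. \emph{Vortices, Painlev\'e integrability and projective geometry}. PhD thesis, University of Cambridge, 2018. arXiv:1804.02585.

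\bibitem{CD} F.~Contatto and M.~Dunajski. Manton's five vortex equations from self-duality. \emph{J. Phys. A}, 50:375201, 2017. arXiv:1704.05875.

\bibitem{FM} P.~Forg\'acs and N.S.~Manton. Space-time symmetries in gauge theories. \emph{Comm. Math. Phys.}, 72:15--35, 1980.

\bibitem{GP} O.~Garc\'{\i}a-Prada. Invariant connections and vortices. \emph{Comm. Math. Phys.}, 156:527--546, 1993.

\bibitem{HSV} J.~Harnad, S.~Shnider and L.~Vinet. Group actions on principal bundles and invariance conditions for gauge fields. \emph{J. Math. Phys.}, 21:2719--2724, 1980.

\bibitem{JM} R.~Jackiw and N.S.~Manton. Symmetries and conservation laws in gauge theories. \emph{Ann. Physics}, 127:257--273, 1980.

\bibitem{Manton} N.S.~Manton. Five vortex equations. \emph{J. Phys. A}, 50:125403, 2017.

\bibitem{MW} L.J.~Mason and N.M.J.~Woodhouse. \emph{Integrability, Self-duality, and Twistor Theory}. Clarendon Press, 1996.

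\bibitem{Ono1} T.~Ono. Manton's exotic vortex equation. arXiv:2608.08973, 2026.

\bibitem{Ono2} T.~Ono. Manton's vortex equations and anti-self-dual connections. arXiv:2610.05962, 2026.

\bibitem{Popov} A.D.~Popov. Integrable vortex-type equations on the two-sphere. \emph{Phys. Rev. D}, 86:105044, 2012.

\bibitem{Ross} C.~Ross. Cartan connections and integrable vortex equations. arXiv:2112.08328, 2021.

\bibitem{Wang} H.-C.~Wang. On invariant connections over a principal fibre bundle. \emph{Nagoya Math. J.}, 13:1--19, 1958.

\bibitem{Witten} E.~Witten. Some exact multipseudoparticle solutions of classical Yang--Mills theory. \emph{Phys. Rev. Lett.}, 38:121--124, 1977.

\end{thebibliography}

\end{document}
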